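\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\tn}[1]{\mathbf{#1}}
\newcommand{\typset}[1]{\mathrm{typ}\{#1\}}
\newcommand{\palg}[1]{\mathsf{nuP}_{#1}}
\newcommand{\ppoly}{\mathsf{P}/\mathrm{poly}}
\newcommand{\NC}{\mathsf{NC}^2}
\newcommand{\CC}{\mathsf{CC}^0}
\newcommand{\MON}{\mathsf{MONOTONE}}
\newcommand{\MMON}{\mathsf{MULTIMONOTONE}}
\newcommand{\MOD}[1]{\mathsf{MOD}_{#1}}
\newcommand{\nuitdet}{\mathsf{nuItDet}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title[Circuits over Finite Algebras]{Circuits over Finite Algebras from Congruence Modular Varieties: a Short Proof of the Classification}
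\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite algebra can serve as a set of gates, and its structure then limits the languages that small circuits recognize. For algebras from congruence modular varieties, Kawa{\l}ek and Krzaczkowski described these limits in terms of $\CC$, $\NC$, monotone circuits and $\ppoly$.

We give a short proof of their theorem. One preorder, attached to each nonabelian join irreducible congruence, accounts for all the hard cases and also separates the monotone part of the algebra from the solvable part. One triangular linear system gives both the $\NC$ and the $\CC$ bounds. Matrix powers, determinants and transfer principles are not needed. We also correct one item of the statement, where an equality has to be an inclusion.
\end{abstract}

\maketitle

\section{Introduction}

Algebraic structure often decides computational power. Programs over a nonsolvable group capture $\mathsf{NC}^1$ \cite{Barrington}, while programs over a solvable group stay inside $\CC$ \cite{BST}. A similar line appears when words are replaced by circuits. Beaudry, McKenzie, P\'eladeau and Th\'erien \cite{BMPT} showed that circuits over a finite solvable monoid can be evaluated in $\NC$, and that the problem is $\mathsf P$-complete for all other finite monoids. Later work treated nonassociative gates \cite{MTLBD} and semirings \cite{GHKL}.

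Congruence modular varieties are a common setting for groups, rings, quasigroups and lattices. In this setting Kompatscher \cite{Kompatscher} matched circuits over nilpotent algebras with $\CC$, and Idziak, Kawa{\l}ek and Krzaczkowski \cite{IKK} studied nonuniform automata. We use the model of Kawa{\l}ek and Krzaczkowski \cite{KK}. A finite algebra has a finite universe and finitely many basic operations. A circuit over it has variables and constants at its sources, and basic operations at its other nodes.

\begin{definition}
A NuDFA over a finite algebra $\m A$ is given by $n$-ary circuits $t_n$ over $\m A$, for $n\geq 1$, a map $\iota\colon\{0,1\}\to A$ and a set $S\subseteq A$. It accepts $b_1\dots b_n$ if $t_n(\iota(b_1),\dots,\iota(b_n))\in S$. The class $\palg{\m A}$ consists of the languages accepted by NuDFAs whose circuits have size polynomial in $n$.
\end{definition}

The main theorem of \cite{KK} locates $\palg{\m A}$ for every finite $\m A$ from a congruence modular variety. Its proof, the only one we know of, first embeds $\m A$ into a product of matrix powers of minimal sets. It then passes through algebraic branching programs and determinants for solvable algebras, and through a separate analysis for nilpotent ones. It has three hardness reductions, and it handles mixed algebras with Valeriote's transfer principle and a lemma from \cite{IK}.

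The proof below rests on two observations.
\begin{itemize}
\item A nonabelian join irreducible congruence $\alpha$ defines a preorder on the whole algebra. If the preorder is not total, the algebra simulates all Boolean circuits. In any case its kernel is the largest congruence not containing $\alpha$. Intersecting these kernels separates the monotone part from the solvable part, so no transfer principle is needed.
\item Once the values of all nodes are known modulo an abelian congruence, the true values solve a triangular linear system. The congruence classes themselves supply the group, so no representation by minimal sets is needed. Repeated squaring solves the system in $\NC$. For a central congruence the matrix does not depend on the input, which gives $\CC$.
\end{itemize}

Several ingredients have earlier sources. The preorder is a variant of the relation $\le_U$ of \cite{KK}, which in turn follows the orders studied in \cite{HM}. The use of an incomparable pair to simulate negation, and the monotone simulation of totally ordered algebras, are also from \cite{KK}. Evaluating a circuit one affine layer at a time is the method of \cite{BMPT,MTLBD} and of \cite{KK}. The central case of Lemma~\ref{lm-coordinates} is a form of \cite[Proposition~7.1]{FM}, and the bound for nilpotent algebras is essentially due to Kompatscher \cite{Kompatscher}. We prove all of these steps here. The only results we quote are the textbook Facts~\ref{fact-tct} and~\ref{fact-comm}, on which \cite{KK} relies as well.

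\section{Results}

All circuit classes are nonuniform and all circuit families have polynomial size. The class $\NC$ uses gates of bounded fan-in and depth $O(\log^2 n)$. The class $\CC$ uses constant depth and $\MOD{m}$ gates for a fixed $m$. The class $\MON$ uses $\wedge$, $\vee$ and constants. A language is in $\NC\circ\MON$ if it is decided by an $\NC$ circuit applied to the outputs of monotone circuits. It is in $\MMON$ if, for some constant $c$, it is decided by a Boolean function of the outputs of $c$ monotone circuits.

We write $\typset{\m A}$ for the set of types, in the sense of tame congruence theory, of the covering pairs $\gamma\prec\delta$ of congruences of $\m A$. A join irreducible congruence $\alpha$ has a unique lower cover $\alpha^-$, and the type of $\alpha$ is the type of $\alpha^-\prec\alpha$. An algebra is \emph{totally ordered} if its operations preserve some total order.

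\begin{theorem}[\cite{KK}]\label{thm-main}
For a finite algebra $\m A$ from a congruence modular variety the following hold.
\begin{enumerate}
\item\label{i1} If $\m A$ is nilpotent, then $\palg{\m A}\subseteq\CC$.
\item\label{i2} If $\typset{\m A}=\{\tn 2\}$, then $\palg{\m A}\subseteq\NC$.
\item\label{i3} If $\tn 3\in\typset{\m A}$, then $\palg{\m A}=\ppoly$.
\item\label{i4} If $\m A$ is a subdirect product of totally ordered algebras, then $\palg{\m A}\subseteq\MMON$.
\item\label{i5} If some quotient $\m A/\gamma$ is subdirectly irreducible, has typeset $\{\tn 4\}$ and is not totally ordered, then $\palg{\m A}=\ppoly$.
\item\label{i6} If $\m A$ has join irreducible congruences $\alpha<\beta$ with $\alpha$ of type $\tn 4$ and $\beta$ of type $\tn 2$, then $\palg{\m A}=\ppoly$.
\item\label{i7} If none of the assumptions of (\ref{i3}), (\ref{i5}), (\ref{i6}) holds, then $\palg{\m A}\subseteq\NC\circ\MON$.
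\end{enumerate}
In particular, $\palg{\m A}=\ppoly$ or $\palg{\m A}\subseteq\NC\circ\MON$.
\end{theorem}

In the arXiv version of \cite{KK}, item (\ref{i4}) is printed with an equality, although the argument given there proves the inclusion. The equality is false: over the two-element lattice one cannot compute $b_1\oplus b_2$. Observation~\ref{obs-sharp} shows that it fails for every single algebra, but holds for the union over all algebras in (\ref{i4}). It is also shown in \cite{KK} that $\NC$ can be sharpened to a class $\nuitdet$. We recover this in Observation~\ref{obs-det}.

The theorem is assembled from the later sections as follows.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Items (\ref{i3}), (\ref{i5}) and (\ref{i6}) follow from Lemma~\ref{lm-hard} and Lemma~\ref{lm-preorder}(c). Item (\ref{i4}) is Lemma~\ref{lm-monotone} applied to the output node. Items (\ref{i1}) and (\ref{i2}) are Corollary~\ref{cor-chain} with $\theta=1_{\m A}$, since circuits over a one-element algebra need no evaluation.

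For (\ref{i7}), take the congruence $\theta$ of Lemma~\ref{lm-mixed}. By Lemma~\ref{lm-monotone}, the value modulo $\theta$ of each node is a function of boundedly many bits computed by monotone circuits. By Corollary~\ref{cor-chain}, an $\NC$ circuit obtains the value of the output node from these bits and the input letters.
\end{proof}

\section{Background material}

\subsection{Universal algebra}
From now on $\m A$ is a finite algebra from a congruence modular variety. A polynomial is an operation built from basic operations, variables and constants.

A congruence $\theta$ is \emph{abelian} if $[\theta,\theta]=0_{\m A}$. It is \emph{central} if for every polynomial $p$, all coordinatewise $\theta$-related tuples $\bar x,\bar y$, and all tuples $\bar w,\bar w'$,
\[
p(\bar y;\bar w)=p(\bar y;\bar w')\quad\Longrightarrow\quad p(\bar x;\bar w)=p(\bar x;\bar w').
\]
Central congruences are abelian. The algebra is \emph{nilpotent} if it has congruences $0_{\m A}=\theta_0\le\dots\le\theta_k=1_{\m A}$ with each $\theta_{i+1}/\theta_i$ central in $\m A/\theta_i$.

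The first fact is taken from \cite[Theorems~2.8, 5.7, 8.5, Lemmas~4.17, 6.2, Corollary~5.3]{HM}.

\begin{fact}\label{fact-tct}
Let $\gamma\prec\delta$ be congruences of $\m A$.
\begin{enumerate}
\item[(a)] Their type is $\tn 2$, $\tn 3$ or $\tn 4$, and it is unchanged by factoring out a congruence below $\gamma$. It is $\tn 2$ exactly when $[\delta,\delta]\le\gamma$, that is, when $\delta/\gamma$ is abelian in $\m A/\gamma$.
\item[(b)] If $\beta\wedge\gamma\prec\beta$ and $\beta\vee\gamma=\delta$, then $\beta\wedge\gamma\prec\beta$ has the same type as $\gamma\prec\delta$.
\item[(c)] If the type is $\tn 3$ or $\tn 4$, there are a pair $(0,1)\in\delta\setminus\gamma$, a unary polynomial $e$ retracting $A$ onto $\{0,1\}$, and binary polynomials acting on $\{0,1\}$ as $\wedge$ and $\vee$. For type $\tn 3$, some unary polynomial also exchanges $0$ and $1$.
\end{enumerate}
\end{fact}

The second is taken from \cite[Theorem~5.5, Lemma~5.6, Proposition~5.7]{FM}.

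\begin{fact}\label{fact-comm}
The algebra $\m A$ has a ternary term $d$ with the following properties.
\begin{enumerate}
\item[(a)] $d(x,x,y)=y$ for all $x,y$. If $(x,y)$ lies in a congruence $\delta$, then $(d(x,y,y),x)\in[\delta,\delta]$.
\item[(b)] Let $\theta$ be abelian. Each $\theta$-class, with any of its elements as zero, is an abelian group in which $d(x,y,z)=x-y+z$. A polynomial restricted to a product of $\theta$-classes commutes with $d$, and so is a group homomorphism plus a constant.
\end{enumerate}
\end{fact}

If $\beta$ is join irreducible, then every pair in $\beta\setminus\beta^-$ generates $\beta$. Moreover, join irreducible congruences detect all types.

\begin{lemma}\label{lm-irr}
For every $\gamma\prec\delta$ there is a join irreducible $\beta$ of the same type with $\beta\le\delta$ and $\beta\not\le\gamma$.
\end{lemma}
\begin{proof}
Take $\beta$ minimal with $\beta\le\delta$ and $\beta\not\le\gamma$. Every congruence properly below $\beta$ is below $\gamma$, so $\beta\wedge\gamma$ is the unique lower cover of $\beta$. As $\beta\vee\gamma=\delta$, Fact~\ref{fact-tct}(b) applies.
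\end{proof}

\subsection{Circuits}
Elements of fixed finite sets are coded by a constant number of bits. Every basic operation then has a Boolean circuit of constant size, so $\palg{\m A}\subseteq\ppoly$.

A $\MOD{m}$ gate tests whether the sum of its input bits modulo $m$ lies in a prescribed set. Repeated wires are allowed. Any Boolean function of $k$ bits is a single $\MOD{2^k}$ gate, which reads the $i$-th bit $2^{i-1}$ times. A $\MOD{q}$ gate is also a $\MOD{m}$ gate whenever $q$ divides $m$. Hence a $\CC$ circuit may use finitely many moduli and arbitrary gates of bounded arity.

Given a circuit over $\m A$ and a map $\iota$, we number the nodes $1,\dots,N$ so that each node comes after its arguments. We write $v_g$ for the value of node $g$ on the input word $b_1\dots b_n$. For a congruence $\theta$, the classes $v_g/\theta$ are the values of the same circuit over $\m A/\theta$. Constants hidden in $O(\cdot)$ depend only on $\m A$.

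\section{Lattice behaviour}

Let $\alpha$ be a join irreducible congruence of type $\tn 3$ or $\tn 4$. Fix $0$, $1$ and $e$ as in Fact~\ref{fact-tct}(c) for $\alpha^-\prec\alpha$, and put $0<1$. Let $F$ be the set of unary polynomials of $\m A$ with values in $\{0,1\}$.

\begin{definition}
For $a,b\in A$ put $a\preceq_\alpha b$ if $f(a)\le f(b)$ for all $f\in F$. Put $(a,b)\in\sigma_\alpha$ if $f(a)=f(b)$ for all $f\in F$.
\end{definition}

\begin{lemma}\label{lm-preorder}
\leavevmode
\begin{enumerate}
\item[(a)] All polynomials preserve the preorder $\preceq_\alpha$, and $\sigma_\alpha$ is a congruence. If $\preceq_\alpha$ is total, then $\m A/\sigma_\alpha$ is totally ordered.
\item[(b)] Every congruence $\gamma$ satisfies exactly one of $\alpha\le\gamma$ and $\gamma\le\sigma_\alpha$. In particular $\alpha\not\le\sigma_\alpha$.
\item[(c)] If $\preceq_\alpha$ is not total, then $\palg{\m A}=\ppoly$.
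\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $f\in F$ and $p$ is a unary polynomial, then $f\circ p\in F$. So unary polynomials preserve $\preceq_\alpha$. Changing one argument at a time, all polynomials do. The rest follows because $\sigma_\alpha$ is the intersection of $\preceq_\alpha$ with its converse.

(b) The pair $(0,1)$ generates $\alpha$, so $\alpha\le\gamma$ if and only if $(0,1)\in\gamma$. If $(0,1)\in\gamma$, then $\gamma\not\le\sigma_\alpha$, because $e\in F$ separates $0$ from $1$. Conversely, if $(a,b)\in\gamma\setminus\sigma_\alpha$, then some $f\in F$ maps $\{a,b\}$ onto $\{0,1\}$, and so $(0,1)\in\gamma$.

(c) Let $a,b$ be incomparable. There are $f,f'\in F$ with $f(a)=f'(b)=0$ and $f(b)=f'(a)=1$. Put $\iota(0)=a$, $\iota(1)=b$ and $S=\{1\}$. Then $f(\iota(b_i))=b_i$ and $f'(\iota(b_i))=\neg b_i$. By De Morgan's laws, every Boolean circuit can be rewritten as a circuit of $\wedge$ and $\vee$ gates over literals, at most doubling its size. Replace the literals by $f$ and $f'$, and the gates by the polynomials of Fact~\ref{fact-tct}(c).
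\end{proof}

The three hard cases of the theorem are three ways for a preorder to fail to be total.

\begin{lemma}\label{lm-hard}
Under the assumption of any of the items (\ref{i3}), (\ref{i5}), (\ref{i6}) of Theorem~\ref{thm-main}, some $\preceq_\alpha$ is not total.
\end{lemma}
\begin{proof}
Item (\ref{i3}). Lemma~\ref{lm-irr} gives a join irreducible $\alpha$ of type $\tn 3$. Then $F$ contains both $e$ and its negation, so $0$ and $1$ are incomparable.

Item (\ref{i5}). Let $\delta$ be the least congruence properly above $\gamma$. Lemma~\ref{lm-irr} gives a join irreducible $\alpha$ of type $\tn 4$ with $\alpha\le\delta$ and $\alpha\not\le\gamma$. By Lemma~\ref{lm-preorder}(b), $\gamma\le\sigma_\alpha$ and $\delta\not\le\sigma_\alpha$. Hence $\sigma_\alpha=\gamma$. As $\m A/\gamma$ is not totally ordered, $\preceq_\alpha$ is not total.

Item (\ref{i6}). If $\preceq_\alpha$ is total, we can pick $(a,b)\in\beta\setminus\beta^-$ with $a\preceq_\alpha b$. Put $a'=d(a,b,b)$. Then
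\[
b=d(a,a,b)\preceq_\alpha a'\preceq_\alpha d(b,b,b)=b,
\]
so $(a',b)\in\sigma_\alpha$. Since $\beta$ has type $\tn 2$, we have $(a',a)\in[\beta,\beta]\le\beta^-$. Thus $(a',b)$ lies in $\beta\setminus\beta^-$ and generates $\beta$. This gives $\alpha\le\beta\le\sigma_\alpha$, contrary to Lemma~\ref{lm-preorder}(b).
\end{proof}

Total orders, on the other hand, lead to monotone circuits.

\begin{lemma}\label{lm-monotone}
Let $\m A$ be a subdirect product of totally ordered algebras. There is a constant $c$ such that, for every circuit over $\m A$ and every $\iota$, each $v_g$ is a function of $c$ bits computed from $b_1,\dots,b_n$ by monotone circuits of size $O(N)$.
\end{lemma}
\begin{proof}
An element of $A$ is determined by its images in finitely many totally ordered quotients, so we may assume that $\m A$ is totally ordered. Reversing the order if necessary, assume $\iota(0)\le\iota(1)$. The value $v_g$ is determined by the truth values $[v_g\ge a]$ for $a\in A$. At a source of the circuit, each of these is a constant or a letter $b_i$. If node $g$ applies $f$ to nodes $g_1,\dots,g_r$, then monotonicity of $f$ gives
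\[
[v_g\ge a]=\bigvee_{f(a_1,\dots,a_r)\ge a}\ \bigwedge_{i=1}^r\,[v_{g_i}\ge a_i].\qedhere
\]
\end{proof}

\section{The structure of abelian congruences}

\begin{lemma}\label{lm-coordinates}
Let $\theta$ be an abelian congruence of $\m A$. There are a finite abelian group $G$ and a map $\lambda\colon A\to G$, injective on each $\theta$-class, such that every basic operation $f$ satisfies
\begin{equation}\label{eq-affine}
\lambda(f(x_1,\dots,x_r))=c+\sum_{i=1}^r m_i\,\lambda(x_i),
\end{equation}
where $c\in G$ and $m_i\in\End G$ depend only on $f$ and the classes $x_1/\theta,\dots,x_r/\theta$. If $\theta$ is central, one can arrange that the $m_i$ depend only on $f$.
\end{lemma}
\begin{proof}
Choose a representative of each $\theta$-class, and write $x^\circ$ for the representative of $x/\theta$. By Fact~\ref{fact-comm}(b), each class is an abelian group with its representative as zero. Let $G$ be the direct sum of these groups, and let $\lambda$ include each class as its summand. A homomorphism between two summands extends to an endomorphism of $G$ which vanishes on the other summands. So \eqref{eq-affine} is a restatement of Fact~\ref{fact-comm}(b).

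If $\theta$ is central, a single class suffices. Fix $o\in A$, let $G$ be the group $o/\theta$ with zero $o$, and put
\[
\lambda(x)=d(x,x^\circ,o).
\]
This lies in $G$, because it is $\theta$-related to $d(x^\circ,x^\circ,o)=o$. We use centrality twice, in this form: if a polynomial $p(\bar u;\bar w)$ is independent of $\bar w$ at $\bar u=\bar x^\circ$, then it is independent of $\bar w$ at $\bar u=\bar x$.

First, fix $x$. The polynomial $d(d(u,x^\circ,w),w,x^\circ)$ equals $x^\circ$ at $u=x^\circ$, for all $w$. Put $u=x$ and compare $w=o$ with $w=x^\circ$. This gives $d(\lambda(x),o,x^\circ)=x$, so $\lambda$ is injective on each class.

Second, fix $f$ and $\bar x$, write $\bar o=(o,\dots,o)$, and put
\begin{align*}
h(\bar y)&=d(f(\bar y),f(\bar o),o),\\
q(\bar u;\bar w,s)&=d\bigl(f(d(u_1,x_1^\circ,w_1),\dots,d(u_r,x_r^\circ,w_r)),s,o\bigr).
\end{align*}
Since $h(\bar o)=o$, the polynomial $h$ restricts to a homomorphism $G^r\to G$, which depends only on $f$. The polynomial $d(q(\bar u;\bar w,s),q(\bar x^\circ;\bar w,s),o)$ equals $o$ at $\bar u=\bar x^\circ$, so at $\bar u=\bar x$ it is independent of $(\bar w,s)$. We compare two choices:
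\[
\begin{array}{c|c|c}
(\bar w,s) & q(\bar x;\bar w,s) & q(\bar x^\circ;\bar w,s)\\ \hline
(\bar x^\circ,f(\bar x)^\circ) & \lambda(f(\bar x)) & \lambda(f(\bar x^\circ))\\
(\bar o,f(\bar o)) & h(\lambda(x_1),\dots,\lambda(x_r)) & o
\end{array}
\]
All four values lie in $G$, where $d(y,z,o)=y-z$. Therefore
\[
\lambda(f(\bar x))=\lambda(f(\bar x^\circ))+h(\lambda(x_1),\dots,\lambda(x_r)),
\]
which is \eqref{eq-affine} with the $m_i$ depending only on $f$.
\end{proof}

\section{Solvable and nilpotent algebras}

Fix a circuit over $\m A$ with $N$ nodes and a map $\iota$. By \emph{lifting from $\theta$} we mean computing all the values $v_g$ from the letters $b_i$ and all the classes $v_g/\theta$.

\begin{lemma}\label{lm-lift}
If $\theta$ is abelian, lifting from $\theta$ can be done by a Boolean circuit of size $N^{O(1)}$ and depth $O(\log^2N)$. If $\theta$ is central, it can be done by a circuit of $\MOD{m}$ gates of size $N^{O(1)}$ and depth $3$, where $m$ depends only on $\m A$.
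\end{lemma}
\begin{proof}
Call a quantity \emph{local} if it is a function of $O(1)$ of the given bits. Take $G$ and $\lambda$ from Lemma~\ref{lm-coordinates} and put $y_g=\lambda(v_g)$. Since $y_g$ and $v_g/\theta$ determine $v_g$, it suffices to compute the vector $y\in G^N$. At a source of the circuit $y_g$ is local, and at any other node it satisfies \eqref{eq-affine}. Together these equations form a system
\begin{equation}\label{eq-system}
y=c+My,
\end{equation}
where $c\in G^N$, the matrix $M$ over $\End G$ is strictly lower triangular, and all entries of $c$ and $M$ are local.

Substituting \eqref{eq-system} into itself replaces $(c,M)$ by $(c+Mc,M^2)$. As $G$ is fixed, this step takes size $O(N^3)$ and depth $O(\log N)$. After $\lceil\log_2N\rceil$ steps the matrix is zero and the vector is $y$.

If $\theta$ is central, then $M$ does not depend on the input, and neither does $R=I+M+\dots+M^{N-1}$. Thus $y_g=\sum_jR_{gj}c_j$ is a sum of $N$ local elements of $G$. Write $G$ as a product of cyclic groups $\mathbb Z_q$. A first layer of gates of bounded arity writes every coordinate of every summand in unary. A layer of $\MOD{q}$ gates then finds the coordinates of $y_g$, and a last layer of gates of bounded arity decodes $v_g$.
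\end{proof}

\begin{corollary}\label{cor-chain}
If all covering pairs below $\theta$ have type $\tn 2$, then lifting from $\theta$ is in $\NC$. If $\m A$ is nilpotent, then lifting from $1_{\m A}$ is in $\CC$.
\end{corollary}
\begin{proof}
In the first case take a chain $0_{\m A}=\theta_0\prec\dots\prec\theta_k=\theta$. Each $\theta_{i+1}/\theta_i$ is abelian in $\m A/\theta_i$ by Fact~\ref{fact-tct}(a). In the second case take the chain from the definition of nilpotence. Apply Lemma~\ref{lm-lift} to $\m A/\theta_i$ and $\theta_{i+1}/\theta_i$ for $i=k-1,\dots,0$. The number $k$ of steps depends only on $\m A$.
\end{proof}

\section{Mixing solvable and totally ordered algebras}

It remains to find the congruence used for item (\ref{i7}).

\begin{lemma}\label{lm-mixed}
Suppose that none of the assumptions of items (\ref{i3}), (\ref{i5}), (\ref{i6}) holds. Then there is a congruence $\theta$ such that $\m A/\theta$ is a subdirect product of totally ordered algebras and all covering pairs below $\theta$ have type $\tn 2$.
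\end{lemma}
\begin{proof}
Since (\ref{i3}) does not apply, only types $\tn 2$ and $\tn 4$ occur. Let $J$ be the set of join irreducible congruences of type $\tn 4$, and put
\[
\theta=\bigcap_{\alpha\in J}\sigma_\alpha ,
\]
with $\theta=1_{\m A}$ if $J$ is empty. A covering pair of type $\tn 4$ below $\theta$ would give, by Lemma~\ref{lm-irr}, some $\alpha\in J$ with $\alpha\le\theta\le\sigma_\alpha$. Lemma~\ref{lm-preorder}(b) excludes this.

Now $\m A/\theta$ is a subdirect product of the algebras $\m A/\sigma_\alpha$, so it suffices to show that these are totally ordered. Fix $\alpha\in J$. By Lemma~\ref{lm-preorder}(b), $\sigma_\alpha$ does not contain $\alpha$, but every larger congruence does. So $\m A/\sigma_\alpha$ is subdirectly irreducible. A covering pair of type $\tn 2$ above $\sigma_\alpha$ would give, by Lemma~\ref{lm-irr}, a join irreducible $\beta\not\le\sigma_\alpha$ of type $\tn 2$. Then $\alpha\le\beta$ by Lemma~\ref{lm-preorder}(b), and $\alpha\ne\beta$ as their types differ. This is the assumption of (\ref{i6}). Hence $\typset{\m A/\sigma_\alpha}=\{\tn 4\}$. Since (\ref{i5}) does not apply, $\m A/\sigma_\alpha$ is totally ordered.
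\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\section{Final remarks}

We close with the two supplements announced after the theorem. The first gives the exact form of item (\ref{i4}).

\begin{observation}\label{obs-sharp}
No algebra $\m A$ as in item (\ref{i4}) has $\palg{\m A}=\MMON$. The union of the classes $\palg{\m A}$ over all such algebras equals $\MMON$.
\end{observation}
\begin{proof}
Take $c$ from Lemma~\ref{lm-monotone}. Turn the letters of the word $0^n$ into ones, one at a time. Each monotone bit changes at most once, so membership in a language from $\palg{\m A}$ changes at most $c$ times. The parity of the first $c+1$ letters is in $\MMON$ and changes $c+1$ times.

Conversely, let a language be decided on length $n$ by a Boolean function $B_n$ of monotone circuits $C_1,\dots,C_c$. Put $k=c+2^c$, and let $C_{c+1},\dots,C_k$ be the constants listing the truth table of $B_n$. Let $\m A$ be the lattice $\{0,1\}^k$ with atoms $a_1,\dots,a_k$, and let $\iota$ send $0$ and $1$ to its bottom and top. The circuit $\bigvee_j(a_j\wedge C_j)$ over $\m A$ outputs the vector of the values of all the $C_j$. Let $S$ consist of the vectors whose last $2^c$ coordinates, read as a truth table, accept the first $c$ coordinates. This NuDFA accepts the language.
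\end{proof}

An algebraic branching program over $\mathrm{GF}(p)$ is an acyclic graph with edges labelled by variables and constants. Its value is the sum, over all paths from the source to the sink, of the products of the labels. The class $\nuitdet$ of \cite{KK} is defined by circuits with a constant number of layers and one prime for each layer. Each gate tests whether the value of a branching program of polynomial size lies in a given set.

\begin{observation}\label{obs-det}
In items (\ref{i2}) and (\ref{i7}), $\NC$ can be replaced by $\nuitdet$.
\end{observation}
\begin{proof}
Every function of boundedly many bits is a polynomial over $\mathrm{GF}(p)$ of bounded size, and so has a branching program of bounded size. It is therefore enough to solve \eqref{eq-system} with one layer of gates. For these items Lemma~\ref{lm-lift} is applied only to atoms $\theta$, with $G$ the direct sum of the $\theta$-classes. Let $p$ be a prime dividing $|G|$. By Fact~\ref{fact-comm}(b), the pairs $(x,y)\in\theta$ with $p(x-y)=0$ form a congruence. It is nonzero by Cauchy's theorem, so it equals $\theta$. Thus $G$ is a vector space over $\mathrm{GF}(p)$.

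In a basis of $G$, \eqref{eq-system} becomes a strictly triangular system $z_i=c'_i+\sum_{j<i}M'_{ij}z_j$ over $\mathrm{GF}(p)$ with local coefficients. Draw an edge labelled $c'_i$ from a source to each $i$, and an edge labelled $M'_{ij}$ from $j$ to $i$ for $j<i$. Then $z_i$ is the sum, over all paths from the source to $i$, of the products of the labels. Replacing each label by its branching program of bounded size gives the required gates.
\end{proof}

Whether the two sides of the dichotomy really differ, that is, whether $\NC\circ\MON\neq\ppoly$, is asked in \cite{KK}. The present argument does not address this question.

\end{document}
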